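\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mO}{\mathcal O}
\newcommand{\mF}{\mathcal F}
\newcommand{\mN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}[1]{\left\langle #1\right\rangle}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\tZ}{\widetilde Z}

\title{Cumulants of Random Neural Networks, One Neuron at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of Hanin's theorem that, in a fully connected neural network with Gaussian weights and biases and hidden layers of width at least $n$, the joint cumulants of order $2k$ of the outputs and their derivatives are $O(n^{1-k})$. Revealing the neurons one at a time turns the network into a Markov chain with small steps. For such a chain the bound follows from a one-step recursion and Gr\"onwall's inequality, with no sums over partitions or graphs and no polynomial approximation. The argument also removes the hypothesis that the non-linearity is smooth or the infinite width covariance is non-degenerate.
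\end{abstract}

\section{Introduction}
Neural networks begin their training with random parameters, and their layers are usually wide. As the width $n$ tends to infinity at fixed depth, a random network converges to a Gaussian process \cite{Neal,Lee,Matthews}. Whatever distinguishes a finite network from this limit is recorded in its cumulants, so it is important to know how large they are.

Hanin \cite{Hanin} determined their order in $1/n$, for cumulants of every order and for derivatives as well as values. The purpose of this article is to give a simpler proof of his result. Our contributions are:
\begin{itemize}
\item We prove in Theorem \ref{T:main} the cumulant estimate of \cite[Theorem 3.1]{Hanin}, without its smoothness or non-degeneracy hypothesis. One argument covers all cases.
\item We isolate in Theorem \ref{T:chain} the reason for the estimate: a Markov chain that takes $O(n)$ steps of size $1/n$, with a step law depending smoothly on the current state, has $k$-th cumulant $O(n^{1-k})$.
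\end{itemize}
We define the model in \S\ref{S:model} and state the results in \S\ref{S:results}. After an outline in \S\ref{S:overview}, the complete proofs occupy \S\ref{S:background}--\S\ref{S:main-pf}. They use no result from \cite{Hanin}. Statements in that article are cited by their numbers in the arXiv version.

\section{Background and Motivation}\label{S:model}
\subsection{Which Networks Do We Consider?}
Fix a depth $L\geq1$, an input dimension $n_0$, constants $C_b\geq0$ and $C_W>0$, and a function $\sigma:\R\to\R$. Given widths $n_1,\ldots,n_{L+1}$, the pre-activations $z_\alpha^{(\ell)}=(z_{i;\alpha}^{(\ell)})_i\in\R^{n_\ell}$ at an input $x_\alpha\in\R^{n_0}$ are
\begin{equation}\label{E:net}
z_\alpha^{(1)}=b^{(1)}+W^{(1)}x_\alpha,\qquad
z_\alpha^{(\ell+1)}=b^{(\ell+1)}+W^{(\ell+1)}\sigma\big(z_\alpha^{(\ell)}\big),\quad 1\leq\ell\leq L.
\end{equation}
Here $\sigma$ acts on each coordinate, and the variables $W_{ij}^{(\ell)}\sim\mN(0,C_W/n_{\ell-1})$ and $b_i^{(\ell)}\sim\mN(0,C_b)$ are independent. Our large parameter is
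\[
n:=\min\{n_1,\ldots,n_L\}.
\]
\begin{assumption}\label{A:sigma}
For some integer $r\geq0$, the functions $\sigma,\sigma',\ldots,\sigma^{(r)}$ are polynomially bounded. The derivatives need only exist almost everywhere. We fix polynomially bounded Borel versions of all these functions on $\R$.
\end{assumption}
Assumption 2.1 of \cite{Hanin} displays only the bound on $\sigma^{(r)}$. The lower order bounds follow by integration when $\sigma^{(r-1)}$ is locally absolutely continuous, as it is for smooth $\sigma$ and for ReLU. Otherwise they are implicit there, since a rapidly growing step function has $\sigma'=0$ almost everywhere and gives a network with infinite variance.

Fix directions $v_1,\ldots,v_p\in\R^{n_0}$. For a multi-index $J=(j_1,\ldots,j_p)$ with $|J|\leq r$, let $D_\alpha^J$ denote the derivative $\nabla_{v_1}^{j_1}\cdots\nabla_{v_p}^{j_p}$ with respect to the input, evaluated at $x_\alpha$. As in \cite{Hanin}, derivatives of the network are computed from \eqref{E:net} by the chain rule (see also Remark \ref{R:classical}).

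\subsection{The Question and Why It Matters}
We ask how fast the joint cumulants of the variables $D_\alpha^Jz_{i;\alpha}^{(\ell)}$ decay as $n\to\infty$ at fixed depth. Such estimates justify the perturbation theory in $1/n$ developed in the physics literature \cite{Yaida,RYH}. They are also an input to quantitative central limit theorems \cite{FHMNP,CP} and to Edgeworth expansions \cite{Celli,NO} for wide networks. These later articles quote the estimates from \cite{Hanin}, which contains the only proof of the general statement that we know.

\section{Results}\label{S:results}
\subsection{Cumulants of Wide Networks}
For random variables with moments of all orders, the joint cumulant $\kappa(Y_1,\ldots,Y_k)$ is the coefficient of $t_1\cdots t_k$ in the formal power series $\log\E\exp(t_1Y_1+\cdots+t_kY_k)$. We write $\kappa_k(Y)$ when all $k$ arguments equal $Y$.

\begin{theorem}[Size of network cumulants]\label{T:main}
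Let $\sigma$ satisfy Assumption \ref{A:sigma}. Fix $k\geq1$, a layer $1\leq\ell\leq L+1$, inputs $x_{\alpha_1},\ldots,x_{\alpha_k}$, and multi-indices $J_1,\ldots,J_k$ of order at most $r$. Then, for all neuron indices $i_1,\ldots,i_k$,
\[
\kappa\Big(D_{\alpha_1}^{J_1}z_{i_1;\alpha_1}^{(\ell)},\ldots,D_{\alpha_k}^{J_k}z_{i_k;\alpha_k}^{(\ell)}\Big)=
\begin{cases}0,&k\text{ odd},\\ O(n^{1-k/2}),&k\text{ even}.\end{cases}
\]
The implied constant depends only on $k,\ell,\sigma,C_b,C_W$, the inputs $x_{\alpha_a}$, and the operators $D_{\alpha_a}^{J_a}$.
\end{theorem}

We prove this in \S\ref{S:main-pf}. The exponent is optimal, as \eqref{E:YQ} below shows when $L=1$ and $\sigma(t)=t$. The case $k=4$ without derivatives goes back, at a physics level of rigor, to Yaida \cite{Yaida}. Let us compare our statement and proof with those of Hanin.
\begin{itemize}
\item Theorem 3.1 of \cite{Hanin} assumes in addition that the hidden widths are comparable, and that either $\sigma$ is smooth or the infinite width covariance of the values and derivatives is invertible in every hidden layer. The last condition is a real restriction. The first layer is affine, so the condition fails as soon as one includes first derivatives at two inputs. Theorem \ref{T:main} covers, for example, the gradients of a ReLU network at any finite set of inputs.
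\item Hanin's proof is an induction over layers, with a hypothesis strengthened to cover non-linear functions of averages over neurons. These functions are approximated by polynomials. The polynomials are expanded in neuron indices, and the resulting terms are controlled by the law of total cumulance and the probability that a random graph is connected. The smooth and non-degenerate cases rest on different regularity results for Gaussian integrals. We replace this induction by Theorem \ref{T:chain}.
\item We keep three ideas from \cite{Hanin}: the reduction to averages over neurons by conditional Gaussianity, the smoothness of a Gaussian density in its covariance, and localization to an event of overwhelming probability. Restricting a covariance to the range of its mean also appears in \cite[\S8]{Hanin} and \cite{FHMNP} and, for shallow networks, in \cite{WAG}.
\end{itemize}
We do not revisit the results of \cite{Hanin} on the dependence on depth.

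\subsection{Cumulants of Markov Chains with Small Steps}
Consider a Markov chain in $\R^M$ with deterministic starting point $X_0$ and steps
\[
X_j=X_{j-1}+h_j\,\phi_j(\zeta_j),\qquad j=1,\ldots,N,
\]
where, given the past, $\zeta_j\in\R^d$ has law $w_j(X_{j-1},z)\,\mu_j(dz)$. Here $\mu_j$ is a probability measure, $\phi_j:\R^d\to\R^M$ is Borel, and $w_j(x,z)$ is a Borel probability density in $z$ that is smooth in $x$.

\begin{theorem}[Size of cumulants for chains with small steps]\label{T:chain}
Let $g:\R^M\to\R$ be smooth. Suppose there are positive constants $n,T,A_0,A_1,\ldots$ such that $0<h_j\leq1/n$ and $\sum_jh_j\leq T$, and such that for all $j,x,z$, all integers $q\geq0$ and all multi-indices $\beta$,
\[
\int|\phi_j|^q\,d\mu_j\leq A_q,\qquad
|\partial_x^\beta w_j(x,z)|\leq A_{|\beta|},\qquad
|\partial^\beta g(x)|\leq A_{|\beta|}\ \text{ if }\beta\neq0.
\]
Then $|\kappa_k(g(X_N))|\leq Cn^{1-k}$ for every $k\geq2$, where $C$ depends only on $k,M,T$ and $(A_q)$.
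\end{theorem}

We prove this in \S\ref{S:chain-pf}. Both the statement and the method have antecedents.
\begin{itemize}
\item Kubo, Matsuo and Kitahara \cite{KMK} used a Hamilton--Jacobi equation to argue that this scaling propagates in time for Markov processes with small jumps. Our proof is a discrete, backward form of their argument. It uses the logarithmic transform familiar from large deviations \cite{FK}.
\item Recursions for conditional cumulants along a filtration, such as Lemma \ref{L:rec} below, are known; see \cite{Mykland,LRV,FGR,FM}.
\item Duerinckx \cite{Duerinckx} obtained cumulant bounds of the same order for mean-field particle systems, from Glauber calculus and a Gr\"onwall argument.
\end{itemize}
What we add is the observation that a deep network is such a chain, with neurons playing the role of time, together with a short rigorous estimate.

\section{Overview of Proofs}\label{S:overview}
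The argument rests on three observations.
\begin{itemize}
\item The output is conditionally Gaussian, and its conditional variance is an average over the last hidden layer. So it is enough to bound the cumulants of such an average.
\item Reveal the neurons one by one, layer after layer, and record the partial sums that build each conditional covariance. These form a Markov chain with steps of size at most $1/n$. The law of a step is governed by a Gaussian density, so it is smooth in the state however rough $\sigma$ is, provided that the covariance does not change rank. A cutoff enforces this, and it is active only with negligible probability.
\item Suppose that for $m<k$ the conditional $m$-th cumulant, as a function of the state, has derivatives of size $n^{1-m}$. One step then moves it by $O(n^{-m})$. The $k$-th cumulant picks up products of such increments whose orders add up to $k$, which is $O(n^{-k})$ per step. Summing over $O(n)$ steps gives $O(n^{1-k})$.
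\end{itemize}
For $k=2$, the last point is the formula for a variance as a sum over martingale increments.

\section{Background}\label{S:background}
We write $|\cdot|$ for the Euclidean norm of a vector or matrix and $\|\cdot\|_q$ for the $L^q$ norm of a random variable. The centered Gaussian measure with covariance $S$, possibly singular, is $\gamma_S$. A quantity is \emph{negligible} if it is $O(n^{-q})$ for every $q$. All series in $t$ are formal, with expectations taken coefficient by coefficient, so no exponential moments are needed.

\subsection{Properties of Moments and Cumulants}
We use three standard facts.
\begin{enumerate}
\item[(P1)] Joint cumulants are symmetric and multilinear. By polarization,
\[
\kappa(Y_1,\ldots,Y_k)=\frac1{2^kk!}\sum_{\eta\in\{\pm1\}^k}\eta_1\cdots\eta_k\,\kappa_k(\eta_1Y_1+\cdots+\eta_kY_k).
\]
\item[(P2)] Suppose every moment of $Y$ and $\widetilde Y$ is bounded uniformly in $n$, and $\mathbb P(Y\neq\widetilde Y)$ is negligible. Then $\kappa_k(Y)-\kappa_k(\widetilde Y)$ is negligible. Indeed, the moments differ negligibly by Cauchy--Schwarz, and $\kappa_k$ is a polynomial in the moments.
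\item[(P3)] If $\xi_1,\ldots,\xi_m$ are iid real random variables in $L^q$ and $q$ is even, then
\[
\Big\|\frac1m\sum_{i=1}^m\xi_i-\E\xi_1\Big\|_q\leq C_qm^{-1/2}\|\xi_1\|_q.
\]
This case of the Marcinkiewicz--Zygmund inequality follows by expanding the $q$-th power of the centered sum: only the $O(m^{q/2})$ terms in which every index is repeated survive.
\end{enumerate}

\subsection{A Lemma on Gaussian Densities}
\begin{lemma}[Cutoff near a covariance]\label{L:cutoff}
Let $K$ be a positive semi-definite $d\times d$ matrix. There exist $\eps>0$ and a smooth map $\rho$ from symmetric to positive semi-definite $d\times d$ matrices such that:
\begin{enumerate}
\item[(i)] $\rho(S)=S$ whenever $|S-K|\leq\eps$ and $\ker K\subseteq\ker S$.
\item[(ii)] $\gamma_{\rho(S)}(dz)=w(S,z)\gamma_{2K}(dz)$, where $w$ is smooth in $S$, and $w$ and each of its $S$-derivatives are bounded uniformly in $(S,z)$.
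\end{enumerate}
\end{lemma}
\begin{proof}
If $K=0$, take $\rho=0$ and $w=1$. Otherwise let $4\eps$ be the smallest positive eigenvalue of $K$, and let $\Pi$ be the orthogonal projection onto the range $V$ of $K$. Choose a smooth function $\chi$ with values in $[0,1]$ such that $\chi(S)=1$ for $|S-K|\leq\eps$ and $\chi(S)=0$ for $|S-K|\geq2\eps$. Set
\[
\rho(S):=K+\chi(S)\,\Pi(S-K)\Pi.
\]
Then (i) holds, and $\frac12K\preceq\rho(S)\preceq\frac32K$ for all $S$. Both measures in (ii) therefore live on $V$. Taking inverses and determinants on $V$, their relative density at $z\in V$ is
\[
w(S,z)=\Big(\frac{\det2K}{\det\rho(S)}\Big)^{1/2}\exp\Big[-\tfrac12z^T\big(\rho(S)^{-1}-\tfrac12K^{-1}\big)z\Big]\leq C\exp\Big[-\tfrac1{12}z^TK^{-1}z\Big].
\]
Since $\rho$ is constant outside a compact set, each $S$-derivative of $w$ is $w$ times a polynomial in $z$ with bounded coefficients, and is thus bounded. Finally, put $w=0$ for $z\notin V$.
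\end{proof}

\section{Proof of Theorem \ref{T:chain}}\label{S:chain-pf}
In this section, constants may depend on $M,T,(A_q)$ and on the orders of the cumulants and derivatives involved, but not on $j,N,n,x$. Let $\E_{j,x}$ denote expectation for the chain started from $x$ at time $j$, and define
\[
U_j(x)=\sum_{k\geq1}u_{j,k}(x)\,t^k:=\frac1n\log\E_{j,x}\exp\big(nt\,g(X_N)\big).
\]
Because $g$ is Lipschitz and the steps have all moments, each $u_{j,k}$ is finite and grows at most polynomially in $x$. Hence all the integrals below converge. By definition,
\[
u_{N,1}=g,\qquad u_{N,k}=0\ \ (k\geq2),\qquad u_{0,k}(X_0)=\frac{n^{k-1}}{k!}\,\kappa_k\big(g(X_N)\big).
\]
Our goal is therefore to bound $u_{0,k}$. We denote the increment, the average, and the transition operator at step $j$ by
\[
\delta_ju(x,z):=u\big(x+h_j\phi_j(z)\big)-u(x),\qquad
\bk{\psi}_j(x):=\int\psi(x,z)\,w_j(x,z)\,\mu_j(dz),
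\]
\[
P_ju:=u+\bk{\delta_ju}_j.
\]

\begin{lemma}[One-step recursion]\label{L:rec}
We have
\begin{equation}\label{E:rec}
u_{j-1,k}=P_ju_{j,k}+\frac1nR_{j,k},
\end{equation}
where $R_{j,1}=0$ and $R_{j,k}$ is a polynomial, depending only on $k$ and without constant term, in the averages
\begin{equation}\label{E:avg}
\bk{(n\,\delta_ju_{j,m_1})\cdots(n\,\delta_ju_{j,m_\nu})}_j,\qquad1\leq\nu\leq k,\quad m_1,\ldots,m_\nu<k.
\end{equation}
\end{lemma}
\begin{proof}
The Markov property says that $e^{nU_{j-1}}=P_je^{nU_j}$. Dividing by $e^{nU_j}$ and taking logarithms gives
\[
n(U_{j-1}-U_j)=\log\Big\langle\exp\sum_{m\geq1}t^m\,n\,\delta_ju_{j,m}\Big\rangle_j.
\]
Compare the coefficients of $t^k$. On the right, the term $m=k$ contributes only through the linear parts of $\exp$ and $\log$, giving $n\bk{\delta_ju_{j,k}}_j$. Every other contribution is a multiple of a non-empty product of averages \eqref{E:avg}.
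\end{proof}

For smooth $u$ and $s\geq1$, set $[u]_s:=\max_{1\leq|\beta|\leq s}\sup_x|\partial^\beta u(x)|$. The mean value theorem gives, for every $\beta$ including $\beta=0$,
\begin{equation}\label{E:incr}
|\partial_x^\beta\delta_ju(x,z)|\leq Ch_j\,|\phi_j(z)|\,[u]_{|\beta|+1}.
\end{equation}
Together with the bounds on $w_j$ and $\phi_j$, this justifies each differentiation under the integral sign below.

\begin{lemma}[One step barely increases derivatives]\label{L:step}
If $u$ is smooth and $[u]_s<\infty$ for every $s$, then $P_ju$ is smooth and $[P_ju]_s\leq(1+Ch_j)[u]_s$.
\end{lemma}
\begin{proof}
Let $1\leq|\beta|\leq s$. Apply $\partial^\beta$ to $u+\bk{\delta_ju}_j$, using the Leibniz rule. The terms in which $w_j$ is not differentiated add up to $P_j\partial^\beta u$. This is an average of values of $\partial^\beta u$, so it is at most $[u]_s$ in absolute value. In each remaining term at most $s-1$ derivatives fall on $\delta_ju$, so by \eqref{E:incr} that term is $O(h_j[u]_s)$.
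\end{proof}

We now prove by induction on $k\geq1$ that
\begin{equation}\label{E:claim}
u_{j,k}\text{ is smooth and }[u_{j,k}]_s=O(1),\text{ for all }0\leq j\leq N\text{ and }s\geq1.
\end{equation}
Assume this for all orders $m<k$. By \eqref{E:incr}, the function $n\,\delta_ju_{j,m}$ and each of its $x$-derivatives are $O(nh_j|\phi_j|)$. Since $nh_j\leq1$, the Leibniz rule shows that every average \eqref{E:avg} is $O(nh_j)$, along with each of its derivatives. The same then holds for $R_{j,k}$, which has no constant term. That is,
\begin{equation}\label{E:R}
\frac1n\sup_x|\partial^\beta R_{j,k}(x)|\leq Ch_j\qquad\text{for every }\beta\text{, including }\beta=0.
\end{equation}
For $k=1$ this needs no hypothesis, since $R_{j,1}=0$. Going backward from $j=N$, we conclude from \eqref{E:rec}, \eqref{E:R} and Lemma \ref{L:step} that $u_{j-1,k}$ is smooth and
\[
1+[u_{j-1,k}]_s\leq(1+Ch_j)\big(1+[u_{j,k}]_s\big).
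\]
Iterating gives $1+[u_{j,k}]_s\leq e^{CT}(1+[g]_s)$, which proves \eqref{E:claim}.

In particular, \eqref{E:R} holds for every $k$. Since $P_j$ does not increase the supremum norm, \eqref{E:rec} yields
\[
\sup|u_{j-1,k}|\leq\sup|u_{j,k}|+Ch_j.
\]
For $k\geq2$ we have $u_{N,k}=0$, and hence $\sup|u_{0,k}|\leq CT$. This proves Theorem \ref{T:chain}.\hfill$\square$

\section{Proof of Theorem \ref{T:main}}\label{S:main-pf}
The first layer is Gaussian, so there is nothing to prove for $\ell=1$. For $\ell\geq2$ we may discard all later layers. It thus suffices to treat layer $L+1$, with $n_{L+1}$ arbitrary, and we now use $\ell$ as a running index. The neurons of a layer are exchangeable, so we may also assume that $i_1,\ldots,i_k\leq k$.

\subsection{Reduction to Collective Observables}
Gather the values and derivatives of one neuron into a vector
\[
Z_i^{(\ell)}:=\Big(D_\alpha^Jz_{i;\alpha}^{(\ell)}:\ \alpha\in\{\alpha_1,\ldots,\alpha_k\},\ |J|\leq r\Big)\in\R^d.
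\]
By the chain rule and Assumption \ref{A:sigma}, the corresponding vector for $\sigma(z_{i;\alpha}^{(\ell)})$ equals $\Phi(Z_i^{(\ell)})$, for a fixed polynomially bounded Borel map $\Phi:\R^d\to\R^d$. Let $e\in\R^d$ have entries $\mathbf 1_{J=0}$. Then \eqref{E:net} becomes
\[
Z_i^{(\ell+1)}=b_i^{(\ell+1)}e+\sum_{j=1}^{n_\ell}W_{ij}^{(\ell+1)}\Phi\big(Z_j^{(\ell)}\big).
\]
Hence, given the $\sigma$-algebra $\mF^{(\ell)}$ generated by the first $\ell$ layers, the vectors $Z_i^{(\ell+1)}$ are iid centered Gaussians with covariance
\[
\Sigma^{(\ell+1)}:=\frac1{n_\ell}\sum_{j=1}^{n_\ell}F\big(Z_j^{(\ell)}\big),\qquad F(z):=C_b\,ee^T+C_W\,\Phi(z)\Phi(z)^T.
\]
(This matrix carries the index $\ell$ in \cite{Hanin}.) The $Z_i^{(1)}$ are iid centered Gaussians with a fixed covariance $\Sigma^{(1)}$. Since only laws matter, we may realize the network as
\begin{equation}\label{E:true}
Z_j^{(\ell)}=\big(\Sigma^{(\ell)}\big)^{1/2}G_j^{(\ell)},\qquad\Sigma^{(\ell+1)}=\frac1{n_\ell}\sum_jF\big(Z_j^{(\ell)}\big),
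\end{equation}
with independent standard Gaussian vectors $G_j^{(\ell)}\in\R^d$. From here on we use only that $F$ is Borel, polynomially bounded and positive semi-definite. Minkowski's inequality gives $\|\Sigma^{(\ell+1)}\|_q\leq\|F(Z_1^{(\ell)})\|_q$. By induction on $\ell$, every moment of $\Sigma^{(\ell)}$ and $Z_j^{(\ell)}$ is therefore bounded uniformly in the widths.

Following \cite{Hanin}, we call an average over the neurons of a layer a \emph{collective observable}.

\begin{proposition}[Cumulants of collective observables]\label{P:coll}
Let $f:\R^d\to\R$ be Borel and polynomially bounded, and put $\mO_f:=n_L^{-1}\sum_jf(Z_j^{(L)})$. Then $\kappa_m(\mO_f)=O(n^{1-m})$ for every $m\geq1$.
\end{proposition}

This implies Theorem \ref{T:main}. Indeed, by (P1) it suffices to consider $\kappa_k(Y)$ for a fixed linear combination $Y=\sum_{i\leq k}a_i^TZ_i^{(L+1)}$. Given $\mF^{(L)}$, the variable $Y$ is a centered Gaussian with variance $\mO_f$, where $f(z)=\sum_ia_i^TF(z)a_i$. Thus $\E e^{tY}=\E e^{t^2\mO_f/2}$ as formal series. Taking logarithms shows that the odd cumulants of $Y$ vanish and that
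\begin{equation}\label{E:YQ}
\kappa_{2m}(Y)=\frac{(2m)!}{2^mm!}\,\kappa_m(\mO_f)=O(n^{1-m}).
\end{equation}
It remains to prove Proposition \ref{P:coll}.

\subsection{Cutting Off the Covariances}
Define the infinite width covariances by
\[
K^{(1)}:=\Sigma^{(1)},\qquad K^{(\ell+1)}:=\int F\,d\gamma_{K^{(\ell)}},
\]
and let $\eps_\ell,\rho_\ell,w^{(\ell)}$ be given by Lemma \ref{L:cutoff} for $K=K^{(\ell)}$. With the same Gaussians as in \eqref{E:true}, set $\tS^{(1)}:=K^{(1)}$ and
\begin{equation}\label{E:cut}
\tZ_j^{(\ell)}:=\rho_\ell\big(\tS^{(\ell)}\big)^{1/2}G_j^{(\ell)},\qquad\tS^{(\ell+1)}:=\frac1{n_\ell}\sum_jF\big(\tZ_j^{(\ell)}\big).
\end{equation}
Given the earlier layers, the $\tZ_j^{(\ell)}$ are iid with a uniformly bounded density relative to $\gamma_{2K^{(\ell)}}$. In particular, each of their conditional moments is bounded by a constant.

\begin{lemma}[The cutoff is rarely active]\label{L:couple}
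Outside an event of negligible probability, $\tZ_j^{(\ell)}=Z_j^{(\ell)}$ for all $\ell\leq L$ and all $j$.
\end{lemma}
\begin{proof}
The recursions \eqref{E:true} and \eqref{E:cut} coincide if $\rho_\ell(\tS^{(\ell)})=\tS^{(\ell)}$ for all $\ell\leq L$. We check the two conditions of Lemma \ref{L:cutoff}(i). Both are trivial for $\ell=1$.

First, let $v\in\ker K^{(\ell+1)}$. Then $\int v^TFv\,d\gamma_{K^{(\ell)}}=0$. As $F$ is positive semi-definite, $F(z)v=0$ for $\gamma_{K^{(\ell)}}$-almost every $z$. The measures $\gamma_{K^{(\ell)}}$ and $\gamma_{2K^{(\ell)}}$ have the same null sets, so $F(\tZ_j^{(\ell)})v=0$ almost surely. Letting $v$ run over a basis gives $\ker K^{(\ell+1)}\subseteq\ker\tS^{(\ell+1)}$ almost surely.

Second, given the earlier layers, $\tS^{(\ell+1)}$ is an average of $n_\ell$ iid matrices with mean $\Psi(\tS^{(\ell)})$, where $\Psi(S):=\int F\,d\gamma_{\rho_\ell(S)}$. By Lemma \ref{L:cutoff}, the map $\Psi$ is Lipschitz and $\Psi(K^{(\ell)})=K^{(\ell+1)}$. Applying (P3) conditionally to each entry gives, for every even $q$,
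\[
\big\|\tS^{(\ell+1)}-K^{(\ell+1)}\big\|_q\leq Cn^{-1/2}+C\big\|\tS^{(\ell)}-K^{(\ell)}\big\|_q.
\]
Hence $\|\tS^{(\ell)}-K^{(\ell)}\|_q=O(n^{-1/2})$ for all $\ell\leq L$. By Markov's inequality, the probability that $|\tS^{(\ell)}-K^{(\ell)}|>\eps_\ell$ is negligible.
\end{proof}

\subsection{Completion of the Proof of Proposition \ref{P:coll}}
The case $m=1$ follows from the moment bounds, so let $m\geq2$. By Lemma \ref{L:couple} and (P2), we may replace $\mO_f$ by $\widetilde\mO_f:=n_L^{-1}\sum_jf(\tZ_j^{(L)})$.

We obtain $\widetilde\mO_f$ from a chain as in Theorem \ref{T:chain}. Its state is
\[
x=\big(S^{(2)},\ldots,S^{(L)},y\big),
\]
where the $S^{(\ell)}$ are symmetric $d\times d$ matrices and $y\in\R$. It starts at $0$, and $S^{(1)}$ stands for the constant $K^{(1)}$. The chain takes one step for each hidden neuron, layer after layer. The step for neuron $i$ of layer $\ell$ has size $h=1/n_\ell$ and uses $\zeta=\tZ_i^{(\ell)}$. It adds $hF(\zeta)$ to $S^{(\ell+1)}$ if $\ell<L$, and adds $hf(\zeta)$ to $y$ if $\ell=L$.

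When this step is taken, the sum $S^{(\ell)}$ is complete and equals $\tS^{(\ell)}$. Given the past, $\zeta$ therefore has law
\[
w^{(\ell)}\big(S^{(\ell)},z\big)\,\gamma_{2K^{(\ell)}}(dz).
\]
The step sizes are at most $1/n$ and add up to $L$. The density, the reference measure and the increment map depend only on $\ell$, not on the widths. They satisfy the hypotheses of Theorem \ref{T:chain}, by Lemma \ref{L:cutoff}(ii) and the polynomial growth of $F$ and $f$. The final value of $y$ is $\widetilde\mO_f$, so that theorem, with $g(x)=y$, gives $\kappa_m(\widetilde\mO_f)=O(n^{1-m})$. This proves Proposition \ref{P:coll}, and with it Theorem \ref{T:main}.\hfill$\square$

\medskip
We close with two remarks that are not needed for the proof.

\begin{remark}\label{R:classical}
For smooth $\sigma$, the chain rule always gives the classical derivatives of the network. For general $\sigma$, suppose that the infinite width variance of every hidden pre-activation is positive, as it is under the non-degeneracy hypothesis of \cite{Hanin}. Then each pre-activation in \eqref{E:cut} has a Lebesgue density. By Lemma \ref{L:couple}, outside an event of negligible probability every hidden pre-activation is a point where $\sigma$ is $r$ times differentiable, and the two notions again agree.
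\end{remark}

\begin{remark}
The same proof gives Hanin's estimate for non-linear functions of collective observables \cite[Theorem 7.3]{Hanin}. Let $f$ be vector-valued and put $\Delta:=\mO_f-\E\mO_f$. If $g_1,\ldots,g_m$ are Borel, polynomially bounded and smooth near $0$, then
\[
\kappa\big(g_1(\Delta),\ldots,g_m(\Delta)\big)=O(n^{1-m}).
\]
To see this, use (P1) to assume that all $g_i$ equal one function $g_0$. Writing moments in terms of cumulants, Proposition \ref{P:coll} gives $\E|\Delta|^{2q}=O(n^{-q})$ for every integer $q\geq1$. So $\Delta$ leaves a fixed neighborhood of $0$ with negligible probability, and by (P2) we may take $g_0$ smooth and compactly supported. Now repeat the last subsection with $y$ vector-valued and $g(x)=g_0(y-\E\mO_f)$, whose derivatives are bounded independently of $n$.
\end{remark}

\end{document}
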